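# One-loop Kähler potential of 5D supergravity with arbitrary warping and bulk matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the one-loop Kähler potential of 5D supergravity on $S^1/Z_2$ for any norm function and any Abelian gauging by the moduli multiplets, to all orders in the gauge-singlet bulk matter fields. With several moduli, it had been evaluated only in flat spacetime and without these fields. The result is a convergent integral of determinants of ordinary differential operators built from the tree-level background. For the norm function $(\mathcal V^1)^2\mathcal V^2$ the determinants are hypergeometric for all gaugings. In the flat limit we find moduli-dependent terms that are absent from the formula of Sakamura and Yamada and that remove a spurious singularity from it. As an example, we show that non-geometric moduli can make the radion-mediated squared mass of localized bulk matter positive.

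## 1 Introduction

The low-energy physics of five-dimensional supergravity (5D SUGRA) on $S^1/Z_2$ depends largely on the function $\Omega=-3e^{-K/3}$, where $K$ is the 4D Kähler potential. Its one-loop part can stabilize the extra dimension, and it transmits supersymmetry (SUSY) breaking to fields that are sequestered at tree level. When the radion is the only modulus, it is known in flat spacetime [2, 3] and in the Randall-Sundrum spacetime [4, 5].

A generic model also has non-geometric moduli, which come from 5D vector multiplets. Their loops in flat spacetime were considered in Ref. [6]. Sakamura [7] set up a superfield calculation for a general background and evaluated it in the flat case. Sakamura and Yamada [1, 8] used that result to stabilize an exponentially large extra dimension. Their formula, Eq. (4.1) of Ref. [1], assumes that there is no warping and drops all terms with bulk matter fields.

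Both restrictions matter. If the compensator is charged, a model with several moduli is generically neither flat nor of Randall-Sundrum type [1]. The backgrounds and integral representations of the tree-level moduli Kähler potential are known [9, 10, 11], but the matter couplings have been given only for special gaugings or norm functions [1, 12]. We know of no evaluation of the loop correction on these backgrounds. As for bulk matter, a strongly localized field has an exponentially small tree-level soft mass, so the dropped terms can be the leading ones.

Here we remove both restrictions. We start from the observation of Refs. [3, 4, 5] that the one-loop Kähler potential is fixed by the masses of the Kaluza-Klein (KK) multiplets. We show that, on every supersymmetric background of the theory, all these masses follow from the linearized equations of the graviton, the gauge fields and the phases of the hyperscalars. The scalar perturbations of the metric and the moduli are never needed.

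Sec. 2 fixes the notation. In Sec. 3 we write the tree-level Kähler potential as a convex minimization problem. Sec. 4 states and derives the one-loop formula and evaluates it in several cases, and Sec. 5 is a summary. An asymptotic expansion is derived in Appendix A.

## 2 Set-up

### 2.1 Field content

We consider the models of Ref. [1], in units where the 5D Planck mass is one. They have one compensator hypermultiplet and the following fields.

- There are $n$ Abelian moduli multiplets. Their vector superfields $V^I$ are $Z_2$-odd, and their chiral zero-modes are $T^I$. We write $\tau^I=\mathrm{Re}\,T^I$.
- There are gauge multiplets with $Z_2$-even vector superfields. The factor $r$ of the gauge group has dimension $n_r$ and gauge kinetic function $C^r\cdot T$. We put $n_V=n+\sum_r n_r$.
- There are $n_H$ hypermultiplets $(Q_a,Q_a^c)$, with $Q_a$ even. The index $a$ counts each component of a gauge multiplet separately.

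The compensator and $Q_a$ have arbitrary charges $-3k_I$ and $-2d_{aI}$ under $V^I$. The gauge singlets among the $Q_a$ may have arbitrary background values, and the others vanish. There are no boundary terms beyond those required by SUSY, except in Sec. 4.4.

The moduli part of the norm function is an arbitrary real cubic form $\mathcal N$. Define

$$
p_I(v)=\tfrac13\partial_I\ln\mathcal N(v),\qquad g_{IJ}(v)=-\tfrac13\partial_I\partial_J\ln\mathcal N(v). \tag{2.1}
$$

Homogeneity gives $p\cdot v=1$ and $gv=p$. We work in an open convex cone $\mathcal C$ on which $\mathcal N$, the matrix $g$ and all $C^r\cdot v$ are positive, so that the kinetic terms have the physical sign.

### 2.2 5D Lagrangian

In the gauge where the chiral partners of $V^I$ vanish, $\xi^I\equiv-V^I$ runs from $0$ at one boundary to $\tau^I$ at the other. The off-shell dimensional reduction [11, 13] gives $\Omega_{\rm tree}=-3\ell$, where $\ell$ is the stationary value of

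$$
\ell[\xi]=\int_0^1du\;\mathcal N^{1/3}(\xi')\,f^{2/3}(\xi). \tag{2.2}
$$

Here $u$ is any coordinate on the interval, a prime denotes $d/du$, and

$$
f=e^{-3k\cdot\xi}H,\qquad H=1-\sum_a h_a,\qquad h_a=|Q_a|^2e^{-2d_a\cdot\xi}. \tag{2.3}
$$

The stationary path describes a supersymmetric 5D background,

$$
ds^2=e^{2\sigma}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad e^{3\sigma}=f,\qquad dy\equiv e^\sigma dz=\mathcal N^{1/3}(\xi')\,du. \tag{2.4}
$$

The vector-multiplet scalars are $X=d\xi/dy$, and the hyperscalars have squared absolute values $h_a$. The boundaries are at $z=0$ and $z=z_L$, where $\sigma$ takes the values $\sigma_0$ and $\sigma_L$.

We also need a few terms of the component action [14]. At $Q^c=0$ the hyperscalar metric has the Kähler potential $-2\ln H$. If $\theta_a$ are the phases of the hyperscalars, then

$$
\frac{\mathcal L}{\sqrt{-g_5}}=\frac12\mathcal R-\frac38\,g_{IJ}(X)F^I\cdot F^J-3M_{ab}(\partial\theta_a+d_a\cdot A)\cdot(\partial\theta_b+d_b\cdot A)+\cdots, \tag{2.5}
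$$

$$
M_{ab}=\frac23\left(\frac{h_a\delta_{ab}}{H}+\frac{h_ah_b}{H^2}\right). \tag{2.6}
$$

The even gauge fields have kinetic terms proportional to $C^r\cdot X$. The Chern-Simons terms are cubic in the gauge fields and do not affect the masses.

## 3 Effective theory at tree level

### 3.1 Variational formula

For any norm function and gauging, and to all orders in $Q_a$, the tree-level Kähler potential is

$$
K_{\rm tree}=\min_\xi\int_0^1du\,\big[-\ln\mathcal N(\xi')+6k\cdot\xi-2\ln H(\xi)\big]. \tag{3.1}
$$

The minimum is over paths from $0$ to $\tau$ with $\xi'\in\mathcal C$ and $H>0$. It is attained exactly when the background exists, and the background is then unique.

To see this, write the integrand of (2.2) as $e^{\Lambda}$, so that the integrand of (3.1) is $-3\Lambda$. Since (2.2) is reparametrization invariant, we can choose $u$ so that $\Lambda$ is constant on a given stationary path. Then $\delta\ell=\ell\int du\,\delta\Lambda$, and the path is also stationary for (3.1).

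Conversely, a stationary path of (3.1) conserves $\xi'\cdot\partial\Lambda/\partial\xi'-\Lambda=1-\Lambda$. It therefore has constant $\Lambda$ and is stationary for (2.2), with $\Lambda=\ln\ell$. Finally, $g>0$ and $H$ is concave, so (3.1) is a strictly convex functional on a convex set. Any stationary point is its unique minimum.

From now on $u$ is this special coordinate, and $p$ and $g$ are evaluated at $\xi'$ unless another argument is shown. We define

$$
\rho\equiv\Big(\frac{dz}{du}\Big)^2=\frac{\ell^2}{f^2}=\frac{\mathcal N(\xi')}{\ell},\qquad q_{aI}\equiv2d_{aI}. \tag{3.2}
$$

The Euler-Lagrange equation and its derivative are

$$
p'=-2k+\frac23\sum_a\frac{q_ah_a}{H},\qquad p''=-q^tMq\,\xi'. \tag{3.3}
$$

### 3.2 Expansion in the matter fields

At $Q=0$, (3.3) gives the known linear solution $p=\bar p-2ku$ [9, 10]. The map $v\mapsto p(v)$ is injective on $\mathcal C$ by strict convexity. With $v(p)$ its inverse,

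$$
\xi(u)=\int_0^u du_1\,v(\bar p-2ku_1),\qquad \tau=\xi(1),\qquad \ell=\mathcal N^{1/3}(v(\bar p)). \tag{3.4}
$$

Let $\langle\cdots\rangle=\int_0^1du\cdots$ and $w_a(u)=\int_0^u du_1\,e^{-2d_a\cdot\xi}$ on this path. Then

$$
K_{\rm tree}=-3\ln\ell+2\sum_aw_a(1)|Q_a|^2+\sum_{a,b}K^{(4)}_{ab}|Q_a|^2|Q_b|^2+O(Q^6), \tag{3.5}
$$

$$
K^{(4)}_{ab}=\langle w_a'w_b'\rangle-\frac83\,d_a\cdot\Big[\langle w_aw_bg^{-1}\rangle-\langle w_ag^{-1}\rangle\langle g^{-1}\rangle^{-1}\langle w_bg^{-1}\rangle\Big]d_b ,
$$

where $\ell$ is that of (3.4). The terms without $g^{-1}$ come from expanding $-2\ln H$. The shift of the path adds the minimum of $\langle\frac32\delta\xi'\cdot g\,\delta\xi'+j\cdot\delta\xi'\rangle$, where $j=4\sum_a|Q_a|^2w_ad_a$ and $\langle\delta\xi'\rangle=0$. A Lagrange multiplier for this constraint gives the square bracket. For $k=0$ and for $\bar p\propto k$, (3.5) reproduces the flat and the Randall-Sundrum expressions in Sec. 3 of Ref. [1].

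## 4 One-loop Kähler potential

### 4.1 General expression

The result involves four Dirichlet problems on the background of Sec. 3.1, all of the form

$$
-(G\chi')'+B\chi=m^2\rho\,G\chi,\qquad\chi(0)=\chi(1)=0. \tag{4.1}
$$

The symmetric $\nu\times\nu$ matrices $G$ and $B$ are as follows.

| Sector $F$ | $\nu$ | $G$ | $B$ |
|---|---|---|---|
| $U$ (graviton) | $1$ | $1$ | $0$ |
| $A$ (odd gauge fields) | $n$ | $g$ | $q^tMq$ |
| $r$ (even gauge fields) | $1$ | $1/(C^r\cdot\xi')$ | $0$ |
| ch (hypermultiplets) | $n_H$ | $M^{-1}$ | $q\,g^{-1}q^t$ |

The rescaling $\chi_a\to|Q_a|\chi_a$ and an overall constant turn the last row into

$$
G_{ab}=H\big(\delta_{ab}e^{2d_a\cdot\xi}-|Q_a||Q_b|\big),\qquad B_{ab}=\tfrac83|Q_a||Q_b|\,d_a\cdot g^{-1}d_b, \tag{4.2}
$$

which is regular when some $Q_a$ vanish.

For each sector put $\hat G=\sqrt\rho\,G$, and let $\Psi$ be the matrix solution of

$$
(G\Psi')'=(B+P^2\rho\,G)\Psi,\qquad\Psi(0)=0,\qquad G\Psi'(0)=1. \tag{4.3}
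$$

Define

$$
D_F(P)=\big[\det\hat G(0)\det\hat G(1)\big]^{1/2}\det\Psi(1), \tag{4.4}
$$

$$
b_F(z)=\frac14\mathrm{tr}\big(\hat G^{-1}\partial_z\hat G\big)^2+\frac12\partial_z^2\ln\det\hat G+\frac1\rho\mathrm{tr}\big(G^{-1}B\big). \tag{4.5}
$$

**Our main result is**

$$
\boxed{\;\Omega^{\rm 1loop}=\frac1{8\pi^2}\Big(\mathcal I_{\rm ch}-\mathcal I_U-\mathcal I_A-\sum_rn_r\mathcal I_r\Big)\;} \tag{4.6}
$$

where

$$
\mathcal I_F=\int_0^\infty dP\,P\left[\ln D_F-\nu Pz_L+\nu\ln2P-\frac1{2P}\int_0^{z_L}\!dz\,b_F+\sum_{*=0,L}\frac{b_F|_*}{4P^2}\,\Theta(P-\mu e^{\sigma_*})\right]. \tag{4.7}
$$

Here $\Theta$ is the step function, $b_F|_*$ is the value at a boundary, and $\mu$ is the renormalization scale. The integrals converge. Eq. (4.6) holds for every cubic $\mathcal N$, all charges $k$ and $d_a$, and all values of $\tau$ and the singlet $Q_a$ for which the background exists.

Iterating (4.3) gives $D_F$ as an entire power series in $P^2$. For instance,

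$$
D_U\propto\sum_{j\ge0}P^{2j}\int_{0<u_1<\dots<u_j<1}u_1(u_2-u_1)\cdots(1-u_j)\prod_{i=1}^j\rho(u_i)\,du_i . \tag{4.8}
$$

At $Q=0$, (3.2) and (3.4) express all the ingredients directly in terms of $\mathcal N$ and the charges. The next two subsections derive (4.6).

### 4.2 Kaluza-Klein spectrum

We use one published result about loops. A 4D $N=1$ multiplet of mass $m$ contributes

$$
\delta\Omega=\frac{c}{8\pi^2}\int_0^\infty dP\,P\,\ln(P^2+m^2), \tag{4.9}
$$

with the integral dimensionally continued and the mass measured in the frame where the 4D compensator equals one. The weight is $c=-2$ for a spin-2 multiplet, $c=-1$ for a vector multiplet, and $c=+1$ for a Dirac pair of chiral multiplets. This is Eq. (30) of Ref. [5], taken one multiplet at a time; see also Refs. [3, 4, 7]. It is obtained there from the contribution of each 4D field to the Einstein term, and so does not refer to the geometry that produces the mass. Massless multiplets do not contribute. It remains to count the massive multiplets.

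**Classification.** The background preserves a global $U(1)_R$ under which the odd chiral superfields of the hypermultiplets have charge 2 and all other superfields are neutral. Thus every spin-1 field is neutral, and every physical scalar has charge $0$ or $\pm2$. Phase rotations and shifts let us take $Q_a$ and $T^I$ real. The background then also preserves CP, which conjugates the chiral superfields and leaves the vector superfields invariant.

A massive multiplet of superspin 1 contains two vectors whose R-charges differ by 2, so it cannot occur. Three types remain.

- A spin-2 multiplet contains one graviton, one vector and no scalar.
- A vector multiplet contains one vector and one scalar. The scalar is CP-even, because all vector superfields transform with the same sign.
- A Dirac pair contains one complex scalar of R-charge 2 and one of R-charge 0. The latter has one CP-even and one CP-odd component.

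So at each mass the gravitons count the spin-2 multiplets, the remaining vectors count the vector multiplets, and the neutral CP-odd scalars count the Dirac pairs. Eq. (4.9) is therefore equivalent to giving weight $-1$ to each massive graviton, $-1$ to each massive vector, and $+1$ to each massive neutral CP-odd scalar. These are the signs in (4.6).

**Gravitons.** A transverse traceless mode $\psi$ obeys $-\partial_z(f\partial_z\psi)=m^2f\psi$ with Neumann conditions. By (3.2) this is $-(\psi'/\rho)'=m^2\psi$. For $m\neq0$, the variable $\chi=\psi'/\rho$ maps it one-to-one to the problem $U$.

**Even gauge fields.** The same equation holds with the measure $du$ replaced by $(C^r\cdot\xi')du$. The variable $\chi=(C^r\cdot\xi')\psi'/\rho$ gives the problem $r$. The gauge group is unbroken, so these fields give no massive CP-odd scalars.

**Odd gauge fields and phases.** Insert (2.4) and (3.2) into (2.5), and put $\varphi_a=2\theta_a$ and $D\varphi=\partial\varphi+qA$. The quadratic action is

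$$
-\frac{3\ell}4\int d^4x\,du\left[\frac\rho2F_{\mu\nu}\cdot gF^{\mu\nu}+F_{\mu u}\cdot gF^\mu{}_u+D_\mu\varphi\cdot MD^\mu\varphi+\frac1\rho D_u\varphi\cdot MD_u\varphi\right], \tag{4.10}
$$

with $A_\mu=0$ at the boundaries. By CP and $U(1)_R$, these fields do not mix with the other scalars. The transverse part of $A_\mu$ obeys the problem $A$.

For the spin-0 part write $A_\mu=\partial_\mu\alpha$. The action depends only on the gauge-invariant fields $E=A_u-\alpha'$ and $\phi=\varphi+q\alpha$, since $F_{\mu u}=\partial_\mu E$, $D_\mu\varphi=\partial_\mu\phi$ and $D_u\varphi=\phi'+qE$. With $\chi\equiv\rho^{-1}M(\phi'+qE)$, varying $E$ and $\phi$ gives

$$
m^2gE=q^t\chi,\qquad m^2M\phi=-\chi',\qquad\chi(0)=\chi(1)=0. \tag{4.11}
$$

For $m\neq0$ these equations determine $E$ and $\phi$ from $\chi$. Substituting them into the definition of $\chi$ gives

$$
-(M^{-1}\chi')'+qg^{-1}q^t\chi=m^2\rho\,M^{-1}\chi, \tag{4.12}
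$$

which is the problem ch. The case of vanishing $Q_a$ follows by continuity from (4.2). It includes the non-singlet hypermultiplets, whose masses do not depend on their charges under the unbroken group.

**A check.** SUSY requires the spectrum of $A$ to contain that of $U$. Let $\chi$ solve the problem $U$ and put $A=\xi'\chi$. From $g\xi'=p$ and $g\xi''=-p'$ we get $gA'=p\chi'-p'\chi$. Then (3.3) gives

$$
-(gA')'+q^tMqA=-p\chi''=m^2\rho\,gA. \tag{4.13}
$$

The inclusion thus holds on every background. It also confirms the relative normalization of the two matter terms in (2.5).

### 4.3 Renormalization

The operators in (4.1) are positive. The Gelfand-Yaglom formula [15] gives $D_F(P)/D_F(0)=\prod_j(1+P^2/m_j^2)$, where $m_j^2$ are the eigenvalues. Appendix A shows that at large $P$

$$
\ln D_F=\nu Pz_L-\nu\ln2P+\frac1{2P}\int_0^{z_L}dz\,b_F-\frac{b_F|_0+b_F|_L}{4P^2}+O(P^{-3}). \tag{4.14}
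$$

In $4-\epsilon$ dimensions the sum of (4.9) over a tower is proportional to $\int dP\,P^{1-\epsilon}\ln[D_F(P)/D_F(0)]$, which converges for $3<\mathrm{Re}\,\epsilon<4$. We continue it to $\epsilon=0$ by subtracting the terms of (4.14). The constant and the first three terms are scaleless and drop out. The fourth gives the pole $-(b_F|_0+b_F|_L)/4\epsilon$.

This pole is local. Up to constant factors, $\hat G$ equals $e^{-3\sigma}$, $e^\sigma g(X)$, $e^{-\sigma}/(C^r\cdot X)$ and $e^{-3\sigma}M^{-1}$ in the four sectors. By (2.3), (2.4) and (3.3), the $z$-derivatives of $\sigma$, $X$ and $h_a$ are $e^\sigma$ times functions of $X$ and $h_a$. Hence $b_F$ is $e^{2\sigma}$ times a function of $X$ and $h_a$ alone, which is the form of a boundary Kähler potential.

As usual in warped spacetime [16], the covariant counterterm in $4-\epsilon$ dimensions carries a factor $(\mu e^{\sigma_*})^{-\epsilon}$. It equals

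$$
\frac{b_F|_*}{4\epsilon}(\mu e^{\sigma_*})^{-\epsilon}=\frac{b_F|_*}{4}\int_{\mu e^{\sigma_*}}^\infty dP\,P^{-1-\epsilon}.
$$

Adding it and setting $\epsilon=0$ gives (4.7), and completes the derivation of (4.6).

The scale dependence is

$$
\mu\frac{\partial\Omega^{\rm 1loop}}{\partial\mu}=\frac1{32\pi^2}\sum_{*=0,L}\Big(b_U+b_A+\sum_rn_rb_r-b_{\rm ch}\Big)\Big|_* . \tag{4.15}
$$

The last term of (4.5) cancels here between $A$ and ch, because both traces equal $\mathrm{tr}(Mqg^{-1}q^t)$. The rest is compensated by the running of boundary terms that depend on $X$ and $h_a$. Their finite parts are free parameters of the 5D theory.

### 4.4 Boundary kinetic terms

At $Q=0$ we can include boundary Kähler potentials $\Omega^{(*)}$ for neutral boundary fields, and boundary gauge kinetic functions $f^{(*)r}$. At quadratic order a 4D Einstein term involves only superspins $3/2$ and $0$ [4], so it does not change the masses of the vector multiplets. The Dirac pairs are also unchanged, since the scalars $Q_a^c$ obey the same equations as before. Only the spin-2 multiplets and the towers $r$ are affected.

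The new terms add $-m^2\sum_*\gamma_*\psi^2|_*$ to the quadratic forms for $\psi$ in Sec. 4.2. Here $\gamma_*=-e^{2\sigma_*}\Omega^{(*)}/3\ell$ for $U$, and $\gamma_*=\mathrm{Re}f^{(*)r}$ for $r$. The boundary conditions become $\chi=\gamma_0G\chi'$ at $u=0$ and $\chi=-\gamma_LG\chi'$ at $u=1$. Thus $\Psi(1)$ in (4.4) is replaced by

$$
\Psi(1)+\gamma_LG\Psi'(1),\qquad\text{with}\quad\Psi(0)=\gamma_0,\quad G\Psi'(0)=1. \tag{4.16}
$$

The additional terms at large $P$ depend on one boundary at a time and are subtracted in the same way. Eq. (4.6) changes by $-(2\,\delta\mathcal I_U+\sum_rn_r\,\delta\mathcal I_r)/8\pi^2$. In flat spacetime (4.16) gives the function $\mathcal G_U$ of Ref. [1], up to the normalization of $\Omega^{(*)}$.

### 4.5 Flat spacetime

Consider first a single tower with $B=0$ and $\hat G\propto e^{2xz/z_L}$ for a constant $x$. Then $b=x^2/z_L^2$ and $D=\sinh(\omega z_L)/\omega$, with $\omega^2=P^2+b$. Integrating the three terms of

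$$
\ln D=\ln(1-e^{-2\omega z_L})+\omega z_L-\ln2\omega
$$

as in (4.7) gives $\mathcal I=-\hat{\mathcal Z}(x)/z_L^2$, where

$$
\begin{aligned}
\hat{\mathcal Z}(x)&=\mathcal Z(x)+\frac{|x|^3}3-\frac{x^2}4\Big(\ln\frac{x^2}{\bar\mu^2z_L^2}-1\Big)\\
&=\frac{\zeta(3)}4+\int_0^xd\lambda\,\lambda\ln\frac{\sinh\lambda}\lambda+\frac{x^2}2\ln(2\bar\mu z_L).
\end{aligned} \tag{4.17}
$$

Here $\bar\mu=\mu e^{(\sigma_0+\sigma_L)/2}$, and $\mathcal Z(x)=-\int_{|x|}^\infty d\lambda\,\lambda\ln(1-e^{-2\lambda})$ is the function of Ref. [1]. The two lines agree at $x=0$ and have the same derivative.

For $k=0$ and $Q=0$ we have $\xi=\tau u$, $\sigma=0$ and $z_L=\mathcal N^{1/3}(\tau)$. Therefore

$$
\Omega^{\rm 1loop}=\frac1{8\pi^2\mathcal N^{2/3}(\tau)}\Big[(n_V+1)\frac{\zeta(3)}4-\sum_a\hat{\mathcal Z}(d_a\cdot\tau)\Big]. \tag{4.18}
$$

The bulk part of Eq. (4.1) of Ref. [1] has $\mathcal Z$ in place of $\hat{\mathcal Z}$. With one modulus the difference only renormalizes constants. With several moduli the bulk mass $d_a\cdot X$ is a field, and the difference is a non-analytic function of it.

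The extra terms are needed. Since $\mathcal Z''(x)\simeq\ln|x|$ at small $x$, the formula with $\mathcal Z$ has a singular Kähler metric at $d_a\cdot\tau=0$, although no KK mode becomes light there. The second line of (4.17) shows that (4.18) is analytic at that point. The cubic term shifts $\mathcal N$ by $|d_a\cdot\tau|^3/24\pi^2$, which is the known 5D threshold correction [17].

The two extra terms in $\Omega$ are homogeneous in $\tau$, of degrees one and zero. They are annihilated by $\tau^I\tau^J\partial_I\partial_J$, so they do not change the first-order potential generated by a constant superpotential. They do change the kinetic terms of the non-geometric moduli. They vanish for neutral hypermultiplets, in which case the large-volume vacuum of Ref. [1] is unaffected.

### 4.6 Warped spacetime

We keep $Q=0$. Suppose that a block of $g$ is a constant matrix times $\eta^2$, with $\eta$ linear in $u$. Since $\eta''=0$, the substitution $\chi=\eta A$ turns this block of the problem $A$ into copies of the problem $U$. It follows that

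$$
\mathcal I_A=n\,\mathcal I_U \tag{4.19}
$$

in two situations:

- for any $\mathcal N$ on the Randall-Sundrum locus $\bar p\propto k$, where $g\propto e^{4\sigma}$ and $e^{2\sigma}$ is linear in $u$;
- for $\mathcal N=(\mathcal V^1)^2\mathcal V^2$ or $\mathcal V^1\mathcal V^2\mathcal V^3$ with any $k$, where $g$ is diagonal and $g_{II}\propto p_I^2$.

The first case reduces to the result of Refs. [4, 5] when $n=1$. A degeneracy like the second is known for Coulomb-branch flows [18].

Now take $\mathcal N=(\mathcal V^1)^2\mathcal V^2$, the example treated at tree level in Ref. [1]. Here $v(p)=(2/3p_1,\,1/3p_2)$. Put

$$
\varepsilon_1=1-e^{-3k_1\tau^1},\qquad\varepsilon_2=1-e^{-6k_2\tau^2},\qquad\eta_i=1-\varepsilon_iu.
$$

Then (3.4) gives

$$
\xi^1=-\frac{\ln\eta_1}{3k_1},\qquad\xi^2=-\frac{\ln\eta_2}{6k_2},\qquad\ell^3=\Big(\frac{\varepsilon_1}{3k_1}\Big)^2\frac{\varepsilon_2}{6k_2},\qquad\rho=\frac{\ell^2}{\eta_1^2\eta_2}. \tag{4.20}
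$$

The graviton and the hypermultiplets have $B=0$ and $G=\eta_1^{-\alpha}\eta_2^{-\beta}$, with $(\alpha,\beta)=(0,0)$ and $(2d_{a1}/3k_1,\,d_{a2}/3k_2)$ respectively. A gauge multiplet with kinetic function proportional to $T^1$ or $T^2$ has the same form, with $(\alpha,\beta)=(-1,0)$ or $(0,-1)$.

In the variable $t=\varepsilon_1\eta_2/(\varepsilon_1-\varepsilon_2)$, Eq. (4.3) reads

$$
\partial_t^2\chi-\Big(\frac\alpha{t-1}+\frac\beta t\Big)\partial_t\chi=\frac{\kappa\,\chi}{t(t-1)^2},\qquad\kappa=\frac{P^2\ell^2}{\varepsilon_1(\varepsilon_1-\varepsilon_2)}. \tag{4.21}
$$

This has three regular singular points. The exponents are $(0,1+\beta)$ at $t=0$, $(0,-1-\alpha-\beta)$ at infinity, and

$$
s_\pm=\frac{1+\alpha}2\pm\sqrt{\frac{(1+\alpha)^2}4+\kappa}
$$

at $t=1$. Hence

$$
\chi_\pm=(1-t)^{s_\pm}\,{}_2F_1(s_\pm,\,s_\pm-1-\alpha-\beta;\,2s_\pm-\alpha;\,1-t),
$$

$$
D\propto\frac{\chi_-|_{u=0}\,\chi_+|_{u=1}-\chi_+|_{u=0}\,\chi_-|_{u=1}}{s_+-s_-}. \tag{4.22}
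$$

Any common branch may be used, and degenerate parameter values are reached as limits. The $P$-independent prefactor is fixed by (4.14). With (4.19), this evaluates the determinants in (4.6) for all values of the charges.

The result is elementary on the linear dilaton background [19], where $k_2=d_{a2}=0$. There $\xi^1=\tau^1z/z_L$ and $\hat G\propto e^{(3k_1+2d_{a1})\xi^1}$, so (4.17) applies. Gravity, the moduli and the hypermultiplets give

$$
\Omega^{\rm 1loop}=\frac1{8\pi^2z_L^2}\Big[3\hat{\mathcal Z}\big(\tfrac32k_1\tau^1\big)-\sum_a\hat{\mathcal Z}\big((d_{a1}+\tfrac32k_1)\tau^1\big)\Big], \tag{4.23}
$$

with $z_L^3=3k_1(\tau^1)^3\tau^2/\varepsilon_1$ and $\bar\mu=\mu e^{-k_1\tau^1/2}$.

### 4.7 Localized bulk matter

Finally we use the $Q$-dependence of (4.6). Let $k=0$, and give a small value to one singlet $Q$ that is charged only under the graviphoton. This means $d=m_Q\,p(X)$ at the point of moduli space considered. Put $L=\mathcal N^{1/3}(\tau)$ and assume $m_QL\gg1$. Let $n_0$ hypermultiplets be neutral under all $V^I$, and let the others have bulk masses much larger than $1/L$.

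By (3.3), $p$ keeps its direction. So $X$ is constant and $f=H=1-|Q|^2e^{-2m_Qy}$. With $\Delta=|Q|^2/2m_Q$, to first order and up to exponentially small terms,

$$
\Omega_{\rm tree}=-3L+2\Delta,\qquad z_L=L+\Delta/3.
$$

The towers with large bulk masses contribute to the $|Q|^2$ term only an $L$-independent piece, with the same accuracy. Every other tower has $B=0$ and $\hat G\propto H^s$:

| Tower | Total weight in (4.6) | $s$ |
|---|---|---|
| $U$ and its partner (4.13) in $A$ | $-2$ | $-1$ |
| rest of $A$, with $d\cdot A=0$ | $-(n-1)$ | $1/3$ |
| even gauge fields | $-\sum_rn_r$ | $-1/3$ |
| neutral hypermultiplets | $n_0$ | $0$ |

For such a tower $b=-2s\,m_Q^2|Q|^2e^{-2m_Qz}$ to first order. Perturbation theory with the Dirichlet Green function gives

$$
\delta\ln D=\frac\Delta3P\coth PL+\int_0^Ldz\,b(z)\left[\frac{1-e^{-2Pz}}{2P}-(\coth PL-1)\frac{\sinh^2Pz}P\right]. \tag{4.24}
$$

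The first term in the square bracket gives an $L$-independent contribution. The $L$-dependent part of $\mathcal I$ comes from $P\sim1/L$, where $\sinh Pz\simeq Pz$. Using $\int dz\,b\,z^2=-s\Delta$, we find

$$
\delta\mathcal I=\Big(\frac13+s\Big)\Delta\int_0^\infty dP\,P^2(\coth PL-1)=\Big(\frac13+s\Big)\frac{\zeta(3)\Delta}{2L^3}, \tag{4.25}
$$

with corrections of order $\Delta/m_Q^2L^5$. Summing over the table, the coefficient of $|Q|^2$ in $\Omega$ is

$$
Z_Q=\frac1{m_Q}\left[1+c_Q+\frac{\zeta(3)}{96\pi^2L^3}\,(6-2n+n_0)\right], \tag{4.26}
$$

where $c_Q$ is a one-loop term independent of $L$.

For $n=1$ and $n_0=0$ the last term is $\zeta(3)/24\pi^2L^3$. This is exactly the known correction for a field living on the boundary (Eq. (35) of Ref. [5]), as it must be. It is an independent check of the matter dependence of (4.6).

With the no-scale F-terms $F^I=2m_{3/2}\tau^I$, Eq. (4.26) contributes the soft mass

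$$
m_{\rm soft}^2=-m_{3/2}^2\,L^2\partial_L^2\ln Z_Q=\frac{\zeta(3)}{8\pi^2L^3}\,(2n-6-n_0)\,m_{3/2}^2 . \tag{4.27}
$$

It does not depend on $m_Q$, so it is the same for all such localized fields. For one modulus it has the tachyonic sign found in Refs. [2, 3]. It is positive when $n>3+n_0/2$.

## 5 Summary

We have obtained the one-loop Kähler potential (4.6) of 5D SUGRA on $S^1/Z_2$ for an arbitrary norm function and arbitrary Abelian gaugings, to all orders in the singlet bulk matter. It is derived from the standard multiplet formula (4.9) and the classical bosonic action. Its divergences in dimensional regularization are the boundary terms (4.15).

The formula extends the result of Refs. [1, 7] to every warped background of these models, with the closed forms (4.22) and (4.23) for the monomial norm function. In flat spacetime it supplies the terms that make the Kähler metric regular where a bulk mass vanishes. It also gives the matter couplings that were previously dropped, and these show that non-geometric moduli can reverse the sign of radion mediation.

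We have not treated boundary superpotentials or boundary terms that depend on the bulk matter, backgrounds that break the even gauge group, or non-Abelian moduli. Nor have we constructed a new stabilized vacuum. Eq. (4.6) provides the loop correction needed to look for one in warped models.

## Appendix A: Expansion of the determinant

In the coordinate $z$, Eq. (4.1) is $-\partial_z(\hat G\partial_z\chi)+\rho^{-1/2}B\chi=m^2\hat G\chi$. Choose a matrix $e(z)$ with $e^te=\hat G$ at $z=0$ and $\partial_ze=\frac12e\,\hat G^{-1}\partial_z\hat G$. Then $e^te=\hat G$ everywhere, and $\Gamma=(\partial_ze)e^{-1}$ is symmetric. The variable $e\chi$ obeys a Schrödinger equation with the potential

$$
\mathcal U=\Gamma^2+\partial_z\Gamma+\rho^{-1/2}(e^t)^{-1}Be^{-1},\qquad\mathrm{tr}\,\mathcal U=b_F. \tag{A.1}
$$

The matrix $\tilde\Psi=e\,\Psi\,e^t(0)$ satisfies $\partial_z^2\tilde\Psi=(P^2+\mathcal U)\tilde\Psi$, with $\tilde\Psi(0)=0$ and $\partial_z\tilde\Psi(0)=1$. By (4.4), $D_F=\det\tilde\Psi(z_L)$.

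For large $P$, the Riccati equation $\partial_zS+S^2=P^2+\mathcal U$ has solutions

$$
S_\pm=\pm P\pm\frac{\mathcal U}{2P}-\frac{\partial_z\mathcal U}{4P^2}+O(P^{-3}), \tag{A.2}
$$

uniformly in $z$. Indeed, the three explicit terms solve it up to $O(P^{-2})$. The remainder is damped at the rate $2P$ if we integrate forward for $S_+$ and backward for $S_-$, so it is $O(P^{-3})$.

Let $\partial_z\Psi_\pm=S_\pm\Psi_\pm$ with $\Psi_\pm(0)=1$. Then

$$
\tilde\Psi=(\Psi_+-\Psi_-)\,[S_+(0)-S_-(0)]^{-1}.
$$

At $z_L$ the term $\Psi_-$ is exponentially small compared with $\Psi_+$. Up to such terms,

$$
\ln D_F=\int_0^{z_L}dz\,\mathrm{tr}\,S_+-\mathrm{tr}\ln[S_+(0)-S_-(0)].
$$

Inserting (A.2) gives (4.14).
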